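# Complete reducibility for pointed Hopf algebras with arbitrary diagonal braiding and linking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andruskiewitsch, Radford and Schneider proved complete reducibility theorems for the pointed Hopf algebras $\mathcal U(\mathcal D,\lambda)$ under hypotheses of genericity, regularity and Cartan type. We remove these hypotheses and give necessary and sufficient conditions, both for integrable modules in $\mathcal C^{hi}$ and for finite-dimensional modules. In particular, whenever the finite-dimensional weight modules of $\mathcal U(\mathcal D,\lambda)$ are completely reducible, they all factor through a generic multiparameter quantum group of finite type.

## 1. Introduction

The field $\Bbbk$ is algebraically closed of characteristic zero, and $\mathbb N=\{0,1,\dots\}$. An element of $\Bbbk^\times$ is *generic* if it is not a root of unity.

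### 1.1. The algebras

We follow [ARS]. A *datum* $\mathcal D$ consists of an abelian group $\Gamma$, a finite set $I$, elements $g_i\in\Gamma$ and characters $\chi_i$ of $\Gamma$, for $i\in I$. For all $i,j$ put
$$q_{ij}=\chi_j(g_i),\qquad q_i=q_{ii},\qquad p_{ij}=q_{ij}q_{ji}.$$
In the *diagram* of $\mathcal D$, distinct vertices $i,j$ are adjacent if $p_{ij}\ne1$. We write $i\sim j$ if they lie in the same connected component.

A *linking parameter* is a family of scalars $\lambda_{ij}=-q_{ij}\lambda_{ji}$, for $i\not\sim j$, which vanish unless $\chi_i\chi_j=1$ and $g_ig_j\ne1$. Vertices $i,j$ are *linked* if $\lambda_{ij}\neq0$, and $\lambda$ is *perfect* if every vertex is linked.

The Hopf algebra $H=\mathcal U(\mathcal D,\lambda)$ is generated by $\Gamma$ and elements $x_i$ with $\Delta x_i=g_i\otimes x_i+x_i\otimes1$. Its relations are those of the Nichols algebra of each component, together with
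$$gx_ig^{-1}=\chi_i(g)x_i,\qquad x_ix_j-q_{ij}x_jx_i=\lambda_{ij}(1-g_ig_j)\quad(i\not\sim j).$$
A *weight module* is a module on which $\Gamma$ acts diagonalizably. The algebra $H$ is *reductive* if all finite-dimensional modules are semisimple, and *$\Gamma$-reductive* if all finite-dimensional weight modules are.

A *reduced datum* consists of $K_i,L_i\in\Gamma$ and characters $\chi_i$ such that $q_{ij}:=\chi_j(K_i)=\chi_i(L_j)$ and $Z_i:=K_iL_i\neq1$. Its algebra $U$ is the special case of $H$ whose generators $E_i$ and $F_iL_i$ are linked in pairs:
$$gE_ig^{-1}=\chi_i(g)E_i,\quad gF_ig^{-1}=\chi_i(g)^{-1}F_i,\quad [E_i,F_j]=\delta_{ij}(K_i-L_i^{-1}),$$
$$\Delta E_i=K_i\otimes E_i+E_i\otimes1,\qquad \Delta F_i=1\otimes F_i+F_i\otimes L_i^{-1}.$$
The diagram of a reduced datum is that of $(q_{ij})$. The algebra $U$ is graded by $Q=\bigoplus\mathbb Z\alpha_i$, with $\deg E_i=\alpha_i=-\deg F_i$. Put $Q_+=\sum\mathbb N\alpha_i$, and define $\chi_\beta,K_\beta,L_\beta$ multiplicatively for $\beta\in Q$. The datum is *regular* if $\chi_\beta\neq1$ for all $\beta\ne0$.

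A weight module is *integrable* if all $E_i,F_i$ act locally nilpotently. It lies in $\mathcal C^{hi}$ if each vector is killed by all sufficiently long monomials in the $E_i$.

We call a component $J$ of a reduced datum

* *Kac–Moody* (KM) if all its $q_i$ are generic and $p_{ij}=q_i^{a_{ij}}$ with $a_{ij}\in-\mathbb N$ for $i\ne j$. It is then of finite, affine or indefinite type, according to the Cartan matrix $(a_{ij})$;
* *obstructed* if it contains $i\neq j$ such that $q_i$ is generic or equal to $1$, and $p_{ij}\notin q_i^{-\mathbb N}$;
* *inert* if all $E_i,F_i$ act as zero on every finite-dimensional weight module of the algebra $U_J$ attached to $\Gamma$ and $J$.

### 1.2. Previous results

The most general previous results that I know are those of [ARS], which extend [L, 6.2.2].

**(I)** [ARS, Theorems 4.15 and 4.17]. Suppose that the reduced datum is regular and all its components are KM. Then every integrable module in $\mathcal C^{hi}$ is a direct sum of highest weight modules
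$$V(\psi)=U^-\Big/\sum_iU^-F_i^{m_i+1},\qquad \psi(Z_i)=q_i^{m_i},\quad m_i\in\mathbb N.$$
These are simple, and their weight vectors killed by all $E_i$ span the highest weight line. Their characters are given by the Weyl–Kac formula if, on each component, $q_i=t^{2d_i}$ for a scalar $t$ and symmetrizing integers $d_i$.

**(II)** [ARS, Theorem 5.3]. If $\mathcal D$ is generic of finite Cartan type, then $H$ is $\Gamma$-reductive if and only if $\lambda$ is perfect.

Later work treats particular families. Kang, Kashiwara and Oh [KKO] prove semisimplicity for certain quantum Kac–Moody superalgebras. Tanisaki [T] proves the Weyl–Kac formula for one-parameter quantum groups at every non-root of unity. For finite root systems, Heckenberger and Yamane [HY] compute the Shapovalov determinant, and Azam, Yamane and Yousofzadeh [AYY] classify the finite-dimensional simple modules. Failure of semisimplicity is familiar for small quantum groups, quantum loop algebras and many quantum supergroups.

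### 1.3. New results

**Theorem A.** *Let $U$ be attached to an arbitrary reduced datum. Every integrable module in $\mathcal C^{hi}$ is completely reducible if and only if every component is KM or obstructed.*

*In that case the simple integrable modules in $\mathcal C^{hi}$ are the modules $V(\psi)$ of the KM part such that $\psi(Z_j)=1$ for all $j$ in obstructed components. For these $j$, the generators $E_j,F_j$ act as zero. The $Q$-graded character of $V(\psi)$ is always given by the Weyl–Kac formula.*

**Theorem B.** *Let $U$ be attached to an arbitrary connected reduced datum.*

1. *$U$ is $\Gamma$-reductive if and only if it is inert or KM of finite type.*
2. *Suppose that all $q_i$ are generic. Then $U$ is not inert if and only if it is KM of finite type, or KM of affine type with $\chi_\delta$ of finite order. Here $\delta$ is the minimal positive imaginary root.*
3. *Suppose that $\chi_\beta\ne1$ for all $0\neq\beta\in Q_+$. Then $U$ is not inert if and only if its root system is finite, that is, its diagram occurs in Heckenberger's classification [H1].*

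For general $(\mathcal D,\lambda)$, let $I^\ell$ be the set of linked vertices. Call $i\in I^\ell$ *null* if $p_{ij}=1$ for all $j\in I^\ell$, including $j=i$. Being *twins* is the equivalence relation on $I^\ell$ generated by "linked to a common vertex".

If there are no null vertices, $H$ has a quotient given by a reduced datum, its *core* (§6.1). Each linked vertex lies over one component of the core. If there are no distinct twins, the core is obtained by deleting the unlinked vertices.

**Theorem C.** *For arbitrary $(\mathcal D,\lambda)$, the algebra $H$ is $\Gamma$-reductive if and only if the following conditions hold.*

* **(a)** *There is no null vertex.*
* **(b)** *Every component of the core is inert or KM of finite type.*
* **(c)** *Every unlinked vertex $h$ satisfies at least one of:*
  * **(c1)** *$p_{hk}\neq1$ for some $k$ over an inert component;*
  * **(c2)** *$p_{hk}\notin q_k^{-\mathbb N}$ for some $k$ over a component of finite type;*
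  * **(c3)** *$p_{hk}\ne p_{hl}$ for some twins $k,l$.*

*In that case every finite-dimensional weight module factors through the quotient $\bar U$ of the core by the generators $E_i,F_i$ of its inert components.*

*Moreover, $H$ is reductive if and only if it is $\Gamma$-reductive and $\Gamma/\Gamma^2$ is a torsion group, where $\Gamma^2=\langle g_ig_j: i,j\text{ linked}\rangle$.*

The condition in [ARS] that $\Gamma/\Gamma^2$ be finite agrees with ours for finitely generated $\Gamma$. In general "torsion" is needed, as $U_q(\mathfrak{sl}_2)\otimes\Bbbk[\mathbb Q/\mathbb Z]$ shows.

Theorems B and C show that, outside finite type, perfect linking is neither necessary nor sufficient for $\Gamma$-reductivity. They also turn the hypotheses of (II) into conclusions, in analogy with the Djoković–Hochschild theorem on Lie superalgebras [DH].

**Corollary D.** *For arbitrary $(\mathcal D,\lambda)$ the following are equivalent.*

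1. *$H$ is $\Gamma$-reductive, and no nonzero linear combination of the $x_i$ annihilates all finite-dimensional weight modules.*
2. *$\mathcal D$ is generic of finite Cartan type and $\lambda$ is perfect.*

One question is left open. I give no combinatorial test for inertness of a component that simultaneously has a root of unity among its $q_i$, has no finite root system, and satisfies $\chi_\beta=1$ for some $0\ne\beta\in Q_+$. Theorems A, B(1), C and Corollary D do include such components. For all others the criteria are explicit.

## 2. Tools

We use the following standard facts. Write $(n)_q=1+q+\dots+q^{n-1}$.

**(F1)** For $S\subset I$, the algebra $H_S$ of the restricted datum maps to $H$. Suppose that a subgroup $\Gamma_0$ is killed by all $\chi_s$, $s\in S$, and contains $g_ig_j$ for each linked pair not contained in $S$. Then killing $\Gamma_0$ and the $x_i$, $i\notin S$, maps $H$ onto the algebra of the restricted datum over $\Gamma/\Gamma_0$. Both statements follow from functoriality of Nichols ideals, as in the proof of [ARS, Theorem 2.1].

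In particular, if $J$ is a union of components of a reduced datum, a $U_J$-module on which $Z_j=1$ for all $j\notin J$ extends by zero to $U$.

**(F2)** There is a triangular decomposition $U=U^-\otimes\Bbbk\Gamma\otimes U^+$ [ARS, Corollary 3.8]. If $v$ has weight $\psi$ and $E_iv=0$, then
$$E_iF_i^nv=(n)_{q_i}\,\psi(L_i)^{-1}\big(q_i^{1-n}\psi(Z_i)-1\big)F_i^{n-1}v.\tag{1}$$

**(F3)** If $q_i$ has finite order $N>1$, then $F_i^N=0$. If $q_i$ is generic and $p_{ij}=q_i^{-m}$ with $m\in\mathbb N$, the Serre relation gives $F_i^nF_j\in U^-F_i^{n-m}$ for $n\ge m$.

**(F4)** Let $\tilde U$ be the Hopf algebra defined like $U$ but without the Nichols relations. The Nichols ideal $\mathfrak n\subset\Bbbk\langle E_i\rangle$ is a $Q$-graded braided coideal concentrated in heights $\ge2$. It is stable under the usual skew-derivations $r_i,r_i'$, and in $\tilde U$
$$[x,F_i]=r_i(x)K_i-L_i^{-1}r_i'(x)\qquad(x\in\Bbbk\langle E_i\rangle).\tag{2}$$
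See [AS] and the proof of [ARS, Proposition 3.12].

**(F5)** A KM component is symmetrizable; put $(\alpha_i,\alpha_j)=d_ia_{ij}$. There is a generic $t$ with $q_i=t^{2d_i}$ up to roots of unity [ARS, Lemma 3.20]. Hence no nonempty product of its $q_i$ equals $1$.

**Lemma 2.1.** *Let $U$ have rank one, with $E,F,Z,\chi$ and generic $q$. Let $M$ be integrable.*

*(a) $M$ is a direct sum of strings with bases $v,Fv,\dots,F^mv$, where $v$ is a weight vector, $Ev=0$ and $Zv=q^mv$. Thus each weight $\psi$ has $\psi(Z)=q^n$ for some $n\in\mathbb Z$, and $\psi\chi^{-n}$ is a weight of the same multiplicity.*

*(b) Let $y\ne0$ be an operator on $M$ with $gyg^{-1}=\eta(g)y$ for $g\in\Gamma$, and with $yF=cFy$ for some $c\ne0$. Then $\eta(Z)\in q^{-\mathbb N}$.*

*Proof.* Part (a) is the rank one case of (I).

For (b), some string has a top vector $v$ with $yv\neq0$. By (a), $\eta(Z)=q^a$ for an integer $a$. If $Zv=q^mv$, then $yv$ has $Z$-eigenvalue $q^{m+a}$ and is killed by $F^{m+1}$. For $n\ge0$, the operator $F^n$ is injective on the $q^n$-eigenspace of $Z$. Hence $a\le0$. ∎

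Call a connected reduced datum *degenerate* if it has a single vertex and $q=\pm1$.

**Lemma 2.2.** *Let $U$ be connected and nondegenerate, and let $M$ be a module. If one $E_j$ or $F_j$ acts as zero, then all do. This happens whenever $U$ is obstructed and $M$ is integrable.*

*Proof.* If $E_j$ or $F_j$ acts as zero, then $Z_j=1$ on $M$. If $Z_j=1$, then $E_l=F_l=0$ whenever $\chi_l(Z_j)=p_{jl}\neq1$. Connectedness gives the first assertion.

Let $i,j$ be as in the definition of "obstructed". If $q_i$ is generic, Lemma 2.1(b) gives $E_j=0$. If $q_i=1$, each eigenspace of $Z_i$ is stable under $E_i$, so it contains a nonzero weight vector $v$ killed by $E_i$. Apply (1) with $n$ minimal such that $F_i^nv=0$. This gives $Z_iv=v$. Thus $Z_i=1$ on $M$, and $E_j=0$. ∎

**Lemma 2.3.** *If $U$ is $\Gamma$-reductive and $V$ is a finite-dimensional weight module, then $U_\beta V\neq0$ for only finitely many $\beta\in Q$.*

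*Proof.* For $\phi\in\operatorname{Hom}(Q,\mathbb Z)$, let $\partial$ be the derivation acting by $\phi(\beta)$ on $U_\beta$. The formula
$$u(v,w)=(uv+\partial(u)w,\ uw)$$
makes $V\oplus V$ a weight module. The projection to the second summand has a module section $w\mapsto(Dw,w)$, so $[D,u]=\partial(u)$ on $V$. If $U_\beta V\ne0$, then $\phi(\beta)$ is therefore an eigenvalue of $\operatorname{ad}D$. Now let $\phi$ run through a basis. ∎

**Lemma 2.4.** *Suppose that $H$ has a vertex $h$ with $\chi_h(g_ig_j)=1$ for all linked pairs $i,j$. Then $H$ has a nonsemisimple two-dimensional weight module killed by all products $x_ix_j$. This applies to every $U$ with a degenerate component.*

*Proof.* Take basis vectors $v,w$ of weights $1,\chi_h$. Set $x_hv=w$, and let all other actions of the $x_i$ on $v,w$ be zero. The defining relations hold, and $\Bbbk w$ has no complement. ∎

## 3. Proof of Theorem A

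### 3.1. Sufficiency

By Lemma 2.2, the obstructed components act as zero on integrable modules, and their $Z_j$ act as $1$. These $Z_j$ commute with the generators of the KM components. By (F1), it suffices to treat the case where all components are KM.

Let $\Gamma'=\Gamma\times\operatorname{Hom}(Q,\mathbb Z)$ and $\chi_i'(g,\phi)=\chi_i(g)2^{\phi(\alpha_i)}$. This defines a regular datum, with algebra $U'\supset U$. For an integrable $M\in\mathcal C^{hi}$, make $M'=M\otimes\Bbbk Q$ a $U'$-module by
$$u(m\otimes e^\mu)=um\otimes e^{\mu+\beta}\quad(u\in U_\beta),\qquad \phi(m\otimes e^\mu)=2^{\phi(\mu)}m\otimes e^\mu.$$
It is integrable and lies in $\mathcal C^{hi}$. By (I), it is a direct sum of modules $V(\psi')$.

The restriction of $V(\psi')$ to $U$ is $V(\psi'|_\Gamma)$. The common kernel of the $E_i$ in this module is $\Gamma'$-stable, so by (I) it is the highest weight line. Every nonzero $U$-submodule meets this kernel, so the restriction is simple.

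Finally, $m\otimes e^\mu\mapsto m$ is a surjection of $U$-modules $M'\to M$. Hence $M$ is a direct sum of simple modules $V(\psi)$.

### 3.2. Necessity

Let $J$ be a component that is neither KM nor obstructed. It contains a vertex $i$ for which $q_i$ is a root of unity. If $q_j=1$ for some $j\in J$, then $J=\{j\}$ and Lemma 2.4 applies. Assume this is not the case.

In the Verma module of $U_J$ with trivial highest weight and generator $v$, each $F_jv$ is killed by all $E_l$. Hence
$$M=U_J^-\Big/\sum_{j\in J\setminus\{i\}}U_J^-F_j$$
is a graded $U_J$-module, and its part $M_{<0}$ of nonzero degrees is a submodule. It extends by zero to a $U$-module in $\mathcal C^{hi}$. It is integrable by (F3), since $J$ is not obstructed.

A complement to $M_{<0}$ would be spanned by a vector $v+m$ with $m\in M_{<0}$ and $F_i(v+m)=0$. But the component of $F_i(v+m)$ of degree $-\alpha_i$ is $F_iv\neq0$.

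### 3.3. Characters

We use Kac's argument [Kac, §10.4] with an initially unknown denominator, as Tanisaki does in [T]. The graded dimension of $V(\psi)$ is multiplicative over components [ARS, Lemma 4.13] and is unchanged on passing to $U'$. So assume that the datum is connected and regular.

Choose weights $\Lambda,\rho$ of the Kac–Moody algebra with $\langle\Lambda,\alpha_i^\vee\rangle=m_i$ and $\langle\rho,\alpha_i^\vee\rangle=1$. Normalize $\operatorname{ch}V(\psi)$ to have leading term $e^\Lambda$, and put $R=(\operatorname{ch}U^-)^{-1}$.

The projection of a Nichols algebra onto a one-generator Nichols subalgebra shows that $U^-$ is free over $\Bbbk[F_i]$. Thus the quotient $U^-/U^-F_i$ of the Verma module of trivial highest weight has character $(1-e^{-\alpha_i})R^{-1}$. By (F3) and Lemma 2.1(a), this character is $s_i$-invariant.

We compute in the ring of power series in the $e^{-\alpha_j}$, $j\ne i$, over $\mathbb Z[e^{\pm\alpha_i}]$. This character has constant term $1$ there, so it is invertible, and we obtain $s_i(e^\rho R)=-e^\rho R$. Since $\operatorname{ch}V(\psi)$ is invariant, the series
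$$e^\rho R\,\operatorname{ch}V(\psi)=\sum_{\beta\in Q_+}c_\beta e^{\Lambda+\rho-\beta},\qquad c_0=1,$$
is anti-invariant under the Weyl group.

The $c_\beta$ express $\operatorname{ch}V(\psi)$ in terms of Verma characters. As in [Kac, §9.8], $c_\beta\ne0$ forces the Casimir operator [ARS, Proposition 4.12] to have equal eigenvalues at the highest weights $\psi$ and $\psi\chi_\beta^{-1}$. For $\beta=\alpha_{i_1}+\dots+\alpha_{i_n}$, the ratio of these eigenvalues is
$$\prod_r\psi(Z_{i_r})\prod_{r<s}p_{i_ri_s}^{-1}$$
by [ARS, Lemma 4.10]. Up to a root of unity this is $t^{2(\Lambda+\rho,\beta)-(\beta,\beta)}$. So $c_\beta\neq0$ implies
$$(\Lambda+\rho,\beta)+(\Lambda+\rho-\beta,\beta)=0.$$

In each Weyl orbit in the support, choose $\beta$ of minimal height. Then $\Lambda+\rho-\beta$ is dominant, and the last equation forces $\beta=0$. Hence
$$e^\rho R\,\operatorname{ch}V(\psi)=\sum_w\operatorname{sgn}(w)e^{w(\Lambda+\rho)}.$$
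Dividing by the same identity for the trivial module gives the Weyl–Kac formula. ∎

## 4. Roots of unity: proof of Theorem B(1) and B(3)

A degenerate datum has finite root system $\{\pm\alpha_1\}$. By Lemma 2.4 it is neither inert nor $\Gamma$-reductive. We therefore assume in this section that $U$ is connected and nondegenerate.

### 4.1. Reflections

Let $\mathbf q$ be the bicharacter of $Q$ with $\mathbf q(\alpha_i,\alpha_j)=q_{ij}$. Put $q_\alpha=\mathbf q(\alpha,\alpha)$ and $p(\alpha,\beta)=\mathbf q(\alpha,\beta)\mathbf q(\beta,\alpha)$. Let $U_{\mathbf q}$ be the algebra with the same matrix $(q_{ij})$ whose group is free abelian on the $K_i,L_i$. It maps to $U$.

In this section, a *graded module* is a $Q$-graded $U_{\mathbf q}$-module on whose degree $\mu$ part $K_\alpha$ and $L_\alpha$ act by $\mathbf q(\alpha,\mu)$ and $\mathbf q(\mu,\alpha)$. It becomes a weight $U$-module when $\Gamma$ acts in degree $\mu$ by $\chi_\mu$. For $\mu\in Q$, let $V(\mu)$ be the graded-simple module with a highest weight vector of degree $\mu$.

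For a basis $B$ of $Q$ and distinct $\beta,\gamma\in B$, put
$$m_\gamma=\min\{m\in\mathbb N:(m+1)_{q_\beta}\,(q_\beta^mp(\beta,\gamma)-1)=0\}.$$
If these minima exist, the *reflection of $B$ at $\beta$* is $\{-\beta\}\cup\{\gamma+m_\gamma\beta:\gamma\ne\beta\}$. All reflections of $B$ exist exactly when the diagram of $B$ is not obstructed. Reflection is involutive and preserves connectedness of the diagram.

A *base* is a basis obtained from $\{\alpha_i\}$ by successive reflections. Let $\Phi$ be the union of the bases, and $\Phi_+=\Phi\cap Q_+$. The *root system is finite* if all reflections of all bases exist and $\Phi$ is finite. Under our assumptions this implies $q_\beta\ne1$ for every $\beta\in\Phi$.

We use three known results. The $L_i$ of [H2, HY] is our $L_i^{-1}$.

**(W1)** (Lusztig isomorphisms; [H2, §6], [HY, §4].) For each base $B$ there are elements $E^B_\beta,F^B_\beta\in U_{\mathbf q}$ of degrees $\pm\beta$, for $\beta\in B$. Together with $K_\beta,L_\beta$, they identify $U_{\mathbf q}$ as an algebra with the algebra attached to $(\mathbf q(\beta,\gamma))_{\beta,\gamma\in B}$.

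**(W2)** ([HY, §2], [CH, §2].) If the root system is finite, then $\Phi$ is the root system of the Nichols algebra $U^+$. For every base $B$ we have $\Phi\subset\mathbb NB\cup-\mathbb NB$. Reflection at $\beta$ changes $\Phi\cap\mathbb NB$ only by replacing $\beta$ with $-\beta$.

**(W3)** ([HY, Theorem 8.1].) Suppose that the root system is finite and $q_\beta\neq1$ for all roots $\beta$. Let $\varrho$ be the character of $Q$ with $\varrho(\alpha_i)=q_i$. For $\alpha\in\Phi_+$, the Shapovalov determinant in degree $\alpha$ is divisible by $\varrho(\alpha)K_\alpha-q_\alpha L_\alpha^{-1}$. Consequently
$$\varrho(\alpha)p(\alpha,\mu)=q_\alpha\quad\Longrightarrow\quad\dim V(\mu)_{\mu-\alpha}<\dim U^-_{-\alpha}.\tag{3}$$

**Proposition 4.1.** *Let $V$ be a finite-dimensional weight module on which some $E_i$ or $F_i$ is nonzero. If only finitely many $U_\beta$ act nontrivially on $V$, then the root system is finite.*

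*Proof.* Let $B$ be a base. The $E_\beta^B,F_\beta^B$ have nonzero degrees, so they act nilpotently on $V$. They do not all act as zero, since otherwise every homogeneous element of nonzero degree would. By (W1) and Lemma 2.2, the diagram of $B$ is not obstructed and every $E_\beta^B$ acts nontrivially. Thus all reflections exist, and $\Phi\subset\{\beta:U_\beta V\ne0\}$. ∎

### 4.2. A supply of finite-dimensional modules

In §§4.2–4.3 the root system is finite. Let $\Phi_0$ be the set of roots $\beta$ with $q_\beta$ generic, and let $\Phi_1=\Phi\setminus\Phi_0$. For $\beta\in\Phi_1$, let $N_\beta>1$ be the order of $q_\beta$.

Let $\beta\in\Phi_0$ belong to a base $B$. Since $B$ is not obstructed, there is a linear form $\beta^\vee:Q\to\mathbb Z$ with $p(\beta,\mu)=q_\beta^{\beta^\vee(\mu)}$. The reflection $s_\beta(\mu)=\mu-\beta^\vee(\mu)\beta$ preserves $\mu\mapsto q_\mu$, and hence preserves $p$. It sends $B$ to its reflection at $\beta$. Reflections of bases depend only on $\mu\mapsto q_\mu$ and $p$, so $s_\beta$ permutes the bases.

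The $s_\beta$ therefore generate a finite group $W$ preserving $\Phi_0$ and $\Phi_1$. The set $\Phi_0$ is an ordinary root system in its span, possibly empty, with positive system $\Phi_0\cap\Phi_+$.

Let $c_0$ be the maximum of $N_\beta|\gamma^\vee(\beta)|$ over $\beta\in\Phi_1$ and $\gamma\in\Phi_0$, with $c_0=0$ if either set is empty. Call $\mu\in Q$ *deep* if
$$\gamma^\vee(\mu)\ge|\Phi_+|\,c_0\qquad\text{for all }\gamma\in\Phi_0\cap\Phi_+.$$
Adding a large multiple of a strictly dominant element makes any element of $Q$ deep. In particular, the deep elements generate $Q$.

**Lemma 4.2.** *If $\mu$ is deep, then $V(\mu)$ is finite-dimensional.*

*Proof.* We follow a highest weight vector through reflections, as in [HY, AYY]. Put $r=|\Phi_+|$. By (W2) there are bases $B_0=\{\alpha_i\},B_1,\dots,B_r$ with $B_r\subset-Q_+$, each obtained from the preceding one by reflection at a root in $\Phi_+$.

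We construct nonzero vectors $v_k\in V(\mu)$ of degrees $\mu_k$, killed by all $E^{B_k}_\gamma$, such that
$$\gamma^\vee(\mu_k)\ge(r-k)c_0\qquad(\gamma\in\Phi_0\cap\mathbb NB_k).\tag{4}$$
Start with the highest weight vector $v_0$.

Suppose $v_k$ is given. By graded simplicity and (W1), $V(\mu)$ is generated from $v_k$ by the $F_\gamma^{B_k}$. So its degrees lie in $\mu_k-\mathbb NB_k$, and no nonzero homogeneous vector of degree other than $\mu_k$ is killed by all $E_\gamma^{B_k}$.

Let $B_{k+1}$ be the reflection at $\beta$, and put $F=F_\beta^{B_k}$. There is a largest $n$ with $F^nv_k\ne0$, and (4) holds for $\mu_{k+1}=\mu_k-n\beta$:

* If $\beta\in\Phi_0$, then $\beta^\vee(\mu_k)\ge0$, and (1) gives $n=\beta^\vee(\mu_k)$. Thus $\mu_{k+1}=s_\beta\mu_k$ and $B_{k+1}=s_\beta B_k$, so the inequalities are unchanged.
* If $\beta\in\Phi_1$, then $n<N_\beta$. The set $\Phi_0\cap\mathbb NB_k$ is unchanged, and each left side of (4) drops by at most $c_0$.

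Put $v_{k+1}=F^nv_k$. The space of degree $\mu_{k+1}-\beta$ is $\Bbbk F^{n+1}v_k=0$. For $\gamma\in B_{k+1}\setminus\{-\beta\}$, the degree $\mu_{k+1}+\gamma$ lies outside $\mu_k-\mathbb NB_k$. Hence all $E_\gamma^{B_{k+1}}$ kill $v_{k+1}$.

At the end, the degrees of $V(\mu)$ lie in the finite set $(\mu-Q_+)\cap(\mu_r+Q_+)$. Each homogeneous component is finite-dimensional. ∎

### 4.3. A nonsemisimple module

The key point is that one of the reducibility conditions (3) is satisfied arbitrarily deep in the dominant chamber.

**Lemma 4.3.** *Suppose that $\Phi_1\neq\emptyset$. There is $\alpha\in\Phi_+$ such that, for every $\zeta\in Q$, some $\mu\in Q$ satisfies $\varrho(\alpha)p(\alpha,\mu)=q_\alpha$ and has $\mu-\zeta$ deep.*

*Proof.* Choose $\alpha\in\Phi_1$. The subgroup
$$A=\{\nu\in Q:p(\alpha,\nu)\text{ is a root of unity}\}$$
contains $\alpha$. No $\gamma^\vee$, $\gamma\in\Phi_0$, vanishes on $A$. Indeed, either $\gamma^\vee(\alpha)\neq0$, or $p(\gamma,\alpha)=1$, in which case $\gamma\in A$ and $\gamma^\vee(\gamma)=2$.

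So some $\nu\in A$ lies in the kernel of no $\gamma^\vee$. Apply a suitable element of $W$ to both $\alpha$ and $\nu$, change the sign of $\alpha$ if necessary, and replace $\nu$ by a positive multiple. We may then assume that $\alpha\in\Phi_+$, that $\nu$ is strictly dominant, and that $p(\alpha,\nu)=1$.

It remains to find one solution $\mu_0\in Q$ of $\varrho(\alpha)p(\alpha,\mu_0)=q_\alpha$. Then $\mu=\mu_0+s\nu$ works for large $s$.

For a base $B$, let $\varrho_B$ be the character with $\varrho_B(\gamma)=q_\gamma$ for $\gamma\in B$. Let $B'$ be the reflection of $B$ at $\beta$. Put $n=-1$ if $\beta\in\Phi_0$, and $n=N_\beta-1$ otherwise. We claim that
$$\varrho_{B'}=\varrho_B\cdot p(\,\cdot\,,n\beta)$$
(compare [HY, §2]). Since $q_\beta^{n+1}=1$, the two sides agree at $-\beta$, and their ratio at $\gamma+m_\gamma\beta$ is
$$\big(q_\beta^{m_\gamma}p(\beta,\gamma)\big)^{m_\gamma-n}.$$
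This equals $1$ by the definition of $m_\gamma$.

By induction, each $\varrho_B$ has the form $\varrho\cdot p(\cdot,\mu_0)$ with $\mu_0\in Q$. Take a base containing $\alpha$ and evaluate at $\alpha$. ∎

**Proposition 4.4.** *If the root system is finite, then $U$ is not inert. If also $\Phi_1\ne\emptyset$, then $U$ is not $\Gamma$-reductive.*

*Proof.* Each character $p(\alpha_i,\cdot)$ is nontrivial, and the deep elements generate $Q$. Choose a deep $\xi_i$ with $p(\alpha_i,\xi_i)\ne1$. By (1), $F_i$ does not kill the highest weight vector of $V(\xi_i)$. So the finite-dimensional module $X=\bigotimes_iV(\xi_i)$ has a highest weight vector $x$, of degree $\xi=\sum\xi_i$, with $F_ix\neq0$ for all $i$. This proves the first assertion.

Suppose that $\Phi_1\ne\emptyset$. Take $\alpha$ from Lemma 4.3, let $n$ be its height, and take $\mu$ corresponding to $\zeta=n\xi$.

The map $u\mapsto u\,x^{\otimes n}$ is injective on $U^-_{-\alpha}$. To see this, consider the coefficients of the vectors $F_{i_1}x\otimes\dots\otimes F_{i_n}x$ in $u\,x^{\otimes n}$. Up to nonzero scalars, they are the coefficients of the $(1,\dots,1)$-component of the iterated coproduct of $u$. That component of the coproduct is injective on the degree $n$ part of a Nichols algebra [AS, §2].

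Let $v$ be a highest weight vector of $V(\mu-n\xi)$, and put
$$Y=U^-(x^{\otimes n}\otimes v)\subset X^{\otimes n}\otimes V(\mu-n\xi).$$
This is a graded highest weight module of highest degree $\mu$. It is finite-dimensional by Lemma 4.2. Projecting onto $X^{\otimes n}\otimes v$ shows that $\dim Y_{\mu-\alpha}=\dim U^-_{-\alpha}$. By (3), the kernel $Y'$ of $Y\to V(\mu)$ is nonzero.

We have $Y'\subset\sum_iF_iY$, and all long monomials in the $F_i$ kill $Y$. By Nakayama's lemma, any $U$-submodule $Y''$ with $Y'+Y''=Y$ equals $Y$. Thus $Y'$ has no complement. ∎

### 4.4. Conclusion

*Proof of Theorem B(1).* An inert $U$ is clearly $\Gamma$-reductive, and finite type is covered by (II).

Conversely, let $U$ be $\Gamma$-reductive and not inert. Its root system is finite by Lemma 2.3 and Proposition 4.1. All $q_i$ are generic by Proposition 4.4. Since $U$ is not obstructed, it is KM. Its set $\Phi$ of real roots is finite, so it is of finite type. ∎

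*Proof of Theorem B(3).* Let $V$ be a finite-dimensional weight module. If a monomial of length $r$ in the $E_i$ does not kill a weight vector, the $r+1$ successive vectors have distinct weights. Hence $r<\dim V$. The same holds for the $F_i$. By (F2), only finitely many $U_\beta$ act nontrivially on $V$. Now apply Propositions 4.1 and 4.4. ∎

## 5. Generic data: proof of Theorem B(2)

Let $U$ be connected with all $q_i$ generic. Each $\chi_i$ has infinite order, so finite-dimensional weight modules are integrable.

### 5.1. Necessity

Let $V$ be a finite-dimensional weight module on which the $E_i,F_i$ do not all vanish. By Lemma 2.2, $U$ is KM and each $\chi_i$ is a ratio of two weights of $V$.

Consider the group of characters $\psi$ with $\psi(Z_i)=q_i^{n_i(\psi)}$ for integers $n_i(\psi)$. The maps $\psi\mapsto\psi\chi_i^{-n_i(\psi)}$ are automorphisms of this group and send $\chi_\beta$ to $\chi_{s_i\beta}$. They preserve the weights of $V$ by Lemma 2.1(a). Hence $\chi_\beta$ is a ratio of two weights for every real root $\beta$.

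So there are only finitely many such $\chi_\beta$. Evaluating at $Z_i$ shows that the integers $\langle\beta,\alpha_i^\vee\rangle$ are bounded.

In indefinite type there are $c_i>0$ with $\sum_ic_ia_{ij}<0$ for all $j$ [Kac, Theorem 4.3]. The heights of the real roots would then be bounded, which is false. In affine type, $\alpha_i+6n\delta$ is a real root for every integer $n$ [Kac, Proposition 6.3]. So $\chi_\delta$ has finite order.

### 5.2. Sufficiency

Finite type is covered by Proposition 4.4. For affine type, the following variant of the Gabber–Kac argument (see [Kac, §9.11]) spares us from checking the Nichols relations.

**Lemma 5.1.** *For a connected KM datum, every finite-dimensional weight $\tilde U$-module is a $U$-module.*

*Proof.* These modules are closed under tensor products and duals, so their common annihilator $\mathfrak a$ is a Hopf ideal. Suppose that there is $x\in\mathfrak n_\beta\setminus\mathfrak a$, and choose $\beta=\sum n_i\alpha_i$ of minimal height.

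By (F4), in $\tilde U/\mathfrak a$ we have $\Delta x=K_\beta\otimes x+x\otimes1$ and $[x,F_i]=0$ for all $i$. Lemma 2.1(b) gives $p(\alpha_i,\beta)=q_i^{-m_i}$ with $m_i\ge0$.

The square of the antipode multiplies the skew-primitive element $x$ by $q_\beta^{-1}$. It also multiplies each $E_i$ by $q_i^{-1}$. Hence $q_\beta=\prod q_i^{n_i}$. On the other hand,
$$q_\beta^2=p(\beta,\beta)=\prod q_i^{-n_im_i}.$$
Thus $\prod q_i^{n_i(2+m_i)}=1$, contradicting (F5).

The same argument applies to the generators $F_iL_i$, whose diagram has parameters $q_i^{-1}$ and $p_{ij}^{-1}$. ∎

Now let $U$ be affine with $\chi_\delta^N=1$ for some $N\geq1$. Both $\mu\mapsto\chi_\mu$ and $\mathbf q$ descend to $\bar Q=Q/\mathbb ZN\delta$. By Lemma 5.1, it suffices to construct a finite-dimensional $\bar Q$-graded space with operators $E_i,F_i$ of degrees $\pm\alpha_i$, not all zero, such that
$$[E_i,F_j]=\delta_{ij}\big(\mathbf q(\alpha_i,\mu)-\mathbf q(\mu,\alpha_i)^{-1}\big)\quad\text{in degree }\mu.\tag{5}$$

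**Case 1: the type is neither $A_1^{(1)}$ nor $D_{n+1}^{(2)}$.** For adjacent vertices with $d_i\le d_j$ we have $a_{ji}=-1$, so $q_j=q_i^{d_j/d_i}$. In each of these affine diagrams, every vertex is reached from one fixed vertex by a path along which $d_i$ does not decrease. Hence we can choose $t$ with $q_i=t^{2d_i}$ exactly. Put $\mathbf q_0(\alpha,\beta)=t^{(\alpha,\beta)}$.

By [Kas, Theorem 5.17], the one-parameter quantum affine algebra without derivation has a nontrivial finite-dimensional irreducible integrable module with a global basis. Using this basis, specialize it at $t$ to a module $V$. The weights of $V\otimes V^*$ lie in $Q/\mathbb Z\delta$ and are not all zero. Put
$$M_\mu=(V\otimes V^*)_{\mu\bmod\delta}\qquad(\mu\in\bar Q).$$
After rescaling the $E_i$, this gives a nontrivial finite-dimensional solution of (5) for $\mathbf q_0$.

We now apply the usual cocycle twist. The bicharacter $\omega=\mathbf q/\mathbf q_0$ of $\bar Q$ is alternating. Decomposing $\bar Q$ into cyclic groups, write $\omega(\alpha,\beta)=\sigma(\alpha,\beta)/\sigma(\beta,\alpha)$ for a bicharacter $\sigma$. On $M_\mu$, replace $E_i$ by $\sigma(\alpha_i,\mu)E_i$ and $F_j$ by $\sigma(\mu-\alpha_j,\alpha_j)^{-1}F_j$. Both $E_iF_j$ and $F_jE_i$ are then multiplied by
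$$\sigma(\alpha_i,\mu-\alpha_j)\,\sigma(\mu-\alpha_j,\alpha_j)^{-1}.$$
For $i=j$ this factor is $\omega(\alpha_i,\mu)$. Hence (5) holds for $\mathbf q$.

**Case 2: type $D_{n+1}^{(2)}$, with $n=1$ meaning $A_1^{(1)}$.** We imitate the vector representation. Here $\delta=\alpha_0+\dots+\alpha_n$. Modulo $\delta$, in orthonormal coordinates,
$$\alpha_0=-\epsilon_1,\qquad\alpha_i=\epsilon_i-\epsilon_{i+1}\ \ (0<i<n),\qquad\alpha_n=\epsilon_n.$$
Take an oriented cycle whose arrows are labelled $0,1,\dots,n,n,\dots,1,0$, repeated $N$ times. Its vertices are our basis vectors. Give the initial vertex degree $0$, and let an arrow labelled $i$ subtract $\alpha_i$. This is consistent because $2N\delta=0$ in $\bar Q$.

Modulo $\delta$, the degrees repeat the pattern
$$0,\ \epsilon_1,\dots,\epsilon_n,\ 0,\ -\epsilon_n,\dots,-\epsilon_1.$$
So every maximal string of $m\ge0$ arrows labelled $i$ starts in a degree $\mu$ with $\langle\mu,\alpha_i^\vee\rangle=m$.

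Let $F_i$ follow the arrows labelled $i$, and define $E_i$ on each string by (1). Then (5) holds for $i=j$. For $i\ne j$ we have $E_iF_j=F_jE_i=0$, since each vertex has exactly one incoming and one outgoing arrow. ∎

## 6. Arbitrary linking

### 6.1. The core

For linked pairs $(i,i')$ and $(j,j')$, and any vertex $h$,
$$\chi_h(g_ig_{i'})=p_{hi}\,p_{hi'},\qquad p_{ij}\,p_{i'j'}=1.\tag{6}$$
The first identity follows from $\chi_i\chi_{i'}=1$. At most one of its two factors differs from $1$, since $i\not\sim i'$. The second identity is [ARS, Lemma 1.8].

Assume that there is no null vertex. Twins $k,l$ have $\chi_k=\chi_l$, and by (6) they satisfy $p_{kj}=p_{lj}$ for all $j\in I^\ell$. Consequently $\chi_j(g_k)=\chi_j(g_l)$ for all $j\in I^\ell$. Since $k$ is not null, it also follows that $k$ and $l$ lie in the same component of the diagram of $I^\ell$.

Linking therefore pairs the twin classes. By (6), it also groups the components of $I^\ell$ into pairs $\{J,J'\}$ with $J\ne J'$.

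Let $T\subset\Gamma$ be generated by the elements $g_kg_l^{-1}$ for twins $k,l$. It is central in $H_{I^\ell}$. Perform the following steps.

1. Delete the unlinked generators and pass to $\Gamma/T$.
2. The generators in a twin class now have the same group element and character, so they may be replaced by any basis of their span. For each pair $C,C'$ of twin classes, choose bases so that $(\lambda_{kl})_{k\in C,l\in C'}$ has at most one nonzero entry in each row and column.
3. Delete the generators that have become unlinked.

At least one generator survives in each twin class. In each pair $\{J,J'\}$, choose either side to supply the $E_i$. The result is a reduced datum over $\Gamma/T$, the *core*. Its $Z_i$ are nontrivial by (6), and each pair $\{J,J'\}$ gives one connected nondegenerate component. By (F1), $H$ maps onto its algebra $U$.

### 6.2. Sufficiency in Theorem C

Assume (a), (b) and (c), and let $V$ be a finite-dimensional weight module. As an $H_{I^\ell}$-module, $V$ is a direct sum of nonzero modules $V_\tau$ on which $T$ acts by a character $\tau$.

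*Inert components.* Let $\{J,J'\}$ lie over an inert component. The group $T$ acts trivially on $V_\tau\otimes V_\tau^*$, so this module restricts to a module for that component of the core. Hence each $g_kg_{k'}$, for linked $k,k'\in J\cup J'$, acts trivially on $V_\tau\otimes V_\tau^*$. It therefore acts by a scalar on $V_\tau$.

For each $l\in J\cup J'$, condition (a) and (6) provide such a pair with $\chi_l(g_kg_{k'})\ne1$. Thus $x_l$ acts as zero. The linking relations now give $g_kg_{k'}=1$ on $V$. In particular, the group elements of twins in $J\cup J'$ act equally.

*Components of finite type.* Let $k,l$ lie over such a component and both be linked to $i$. By Lemma 2.1(a), the eigenvalues of $g_ig_k$ on $V_\tau$ form a nonempty finite subset of $q_k^{\mathbb Z}$ closed under inversion. So do those of $g_ig_l$. The two sets differ by the factor $\tau(g_kg_l^{-1})$, which must therefore be $1$. We have now shown that $T$ acts trivially on $V$.

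Let $y$ be a generator deleted in step 3, and let $E$ be a surviving generator in its twin class. Consider the rank one algebra generated by $\Gamma/T$, $E$ and the partner of $E$. The element $y$ skew-commutes with $F$, and $ZyZ^{-1}=q^2y$. By Lemma 2.1(b), $y$ acts as zero.

*Unlinked vertices.* Suppose that $h$ is unlinked and $x_hV\ne0$. Then $\chi_h$ kills every group element acting trivially on $V$. Together with (6), this excludes (c1) and (c3).

Let $k$ lie over a component of finite type, be linked to $k'$, and satisfy $p_{hk}\neq1$. Then $h\not\sim k'$, so $x_h$ skew-commutes with $x_{k'}$. Lemma 2.1(b) gives
$$p_{hk}=\chi_h(g_kg_{k'})\in q_k^{-\mathbb N}.$$
This excludes (c2), contradicting (c).

Thus $V$ factors through $\bar U$. This is either a group algebra or an algebra covered by (II). So $V$ is semisimple.

### 6.3. Necessity in Theorem C

Let $H$ be $\Gamma$-reductive. Condition (a) follows from Lemma 2.4 and (6).

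*Condition (b).* The finite-dimensional weight modules of the quotient $U$ are semisimple. Let $J$ be a component of the core, and let $M\to\Bbbk$ be a surjection of finite-dimensional weight $U_J$-modules. The $Z_j$, $j\notin J$, are central in $U_J$. The summand of $M$ on which they act trivially maps onto $\Bbbk$ and extends by zero to $U$. Hence the surjection splits.

For any surjection $A\to B$ of finite-dimensional weight $U_J$-modules, apply this to the preimage of $\Bbbk\,\mathrm{id}_B$ in $\operatorname{Hom}_\Bbbk(B,A)$. It follows that $A\to B$ splits. Theorem B(1) now gives (b).

*Condition (c).* Suppose that an unlinked vertex $h$ satisfies none of (c1), (c2), (c3). Then $\chi_h$ kills $T$ and the $Z_i$ of the inert components, so it is a character of the group of $\bar U$.

In each pair $\{J,J'\}$, the vertex $h$ is adjacent to at most one side. Choose the sides so that $h$ is adjacent only to vertices supplying the $E_i$. By (F1), $H$ maps onto the algebra $H'$ obtained from $\bar U$ by adjoining $x_h$, of character $\chi_h$, subject to $[x_h,F_i]=0$ and the Nichols relations among $x_h$ and the $E_i$. Formula (2) remains valid with this extra generator, because $\chi_h(L_i)=\chi_i(g_h)$.

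We have $\chi_h(Z_i)\in q_i^{-\mathbb N}$ for all vertices of $\bar U$. So $M=V(\chi_h^{-1})^*$ is a finite-dimensional simple $\bar U$-module of lowest weight $\chi_h$. The common kernel of the $F_i$ in $M$ is its lowest weight line $\Bbbk m$. On the $\bar U$-module $\Bbbk\oplus M$, define
$$x_h\cdot1=m,\qquad x_hM=0.$$

The only relations that need checking are the homogeneous Nichols relations $x$ of degree one in $x_h$. Suppose that one acts nontrivially, and choose it of minimal height. Then $x\cdot1\ne0$, and by (2) the operator $x$ commutes with all $F_i$. Hence $x\cdot1\in\Bbbk m$. But $x\cdot1$ has weight $\chi_h\chi_\beta$ with $0\ne\beta\in Q_+$. This is impossible, since data of finite type are regular [ARS, Lemma 3.20].

So $\Bbbk\oplus M$ is a weight $H'$-module. The ideal generated by $x_h$ acts on it nontrivially and with square zero. It is therefore not semisimple, a contradiction.

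### 6.4. Reductivity

The group algebra of $\Gamma/\Gamma^2$ is a quotient of $H$. If this group is not torsion, it has a nonzero homomorphism to $(\Bbbk,+)$, and hence a nonsemisimple two-dimensional representation.

Conversely, let $H$ be $\Gamma$-reductive with $\Gamma/\Gamma^2$ torsion, and let $V$ be any finite-dimensional module. Its composition factors are weight modules, because the sum of the weight spaces in each is a nonzero submodule.

For linked pairs over inert components, §6.2 shows that $g_kg_{k'}$ acts unipotently on $V$. Conjugation by it on $\operatorname{End}V$ is then unipotent. By (a) and (6), the generators over these components act as zero, and so $g_kg_{k'}=1$ on $V$.

For all other linked pairs, $q_k$ is generic, and $g_kg_{k'}$ acts semisimply by [ARS, Lemma 4.19(2)]. Thus $\Gamma^2$ acts semisimply. Every $g\in\Gamma$ has a positive power in $\Gamma^2$, so $V$ is a weight module and is semisimple. This completes the proof of Theorem C. ∎

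### 6.5. Proof of Corollary D

Assume (1). By Theorem C, the span of the $x_i$ injects into $\bar U$. So there are no unlinked vertices, no inert components, and no generators deleted in step 3. Distinct twins would give distinct vertices of the core with $p_{kl}=q_k^2$, which is impossible in a KM component. Hence $H=\bar U$, and (2) follows.

Assume (2). Then $H$ is $\Gamma$-reductive by (II), and it comes from a regular reduced datum [ARS, Lemmas 3.5 and 3.20]. Each $E_i$ and $F_i$ acts nontrivially on the finite-dimensional module $V(\chi_\nu)$, where $\nu\in Q$ is strictly dominant. The generators $x_i$ have pairwise distinct characters, and the annihilator of this module is stable under conjugation by $\Gamma$. It therefore contains no nonzero linear combination of the $x_i$. ∎
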